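\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\title{Small points of polarized endomorphisms over torsion fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}

\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\core}{\mathrm{core}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\mf}{\mathfrak}
\def\Pp{\mathbb{P}}
\def\Cc{\mathbb{C}}
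\def\Qq{\mathbb{Q}}
\def\Zz{\mathbb{Z}}

\begin{document}
\parindent0em
\parskip1em

\maketitle

\begin{abstract}
Let $E$ be an elliptic curve over $\Qq$, let $K$ be a number field and let $f$ be a polarized endomorphism of a projective $K$-variety of any dimension. We prove that $f$ has only finitely many points of small canonical height over $K^{\ab}(E_{\tors})$, unless an iterate of $f$ is induced, on some subvariety of positive dimension, by an isogeny of a semiabelian variety. The same holds for points of bounded degree over this field, and $E$ may be replaced by any abelian variety with infinitely many supersingular places.
\footnotetext{\textbf{2020 MSC:} 37P30, 11G50, 14E07.}
\footnotetext{\textbf{Key words:} canonical height, Bogomolov property, polarized endomorphism, torsion field, Jordan property.}
\end{abstract}

\section{Introduction}

Let $X$ be a projective variety over a number field $K$. A $K$-morphism $f\colon X\to X$ is {\em polarized}, if $f^*\LL\cong\LL^{\otimes d}$ for an ample line bundle $\LL$ and an integer $d\ge 2$. Such a map has a canonical height $\hh$, which is non-negative, satisfies $\hh\circ f=d\,\hh$ and vanishes exactly at the preperiodic points (cf.\ \cite{CS}). An algebraic extension $L/K$ has the {\em strong Bogomolov property} for $f$, if the set
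$$\{x\in X(L):\hh(x)<\varepsilon\}$$
is finite for some $\varepsilon>0$. Number fields have this property by Northcott's theorem. We are interested in the infinite extensions cut out by Galois representations.

The standard obstruction comes from algebraic groups. By a {\em semiabelian subsystem} of $(X,f)$ we mean a non-trivial semiabelian variety $B$ over $\overline{\Qq}$, an isogeny $\alpha\colon B\to B$ and a morphism $\psi\colon B\to X_{\overline{\Qq}}$ with finite fibres, such that
$$\psi\circ\alpha=f^{m}\circ\psi\quad\mbox{for some } m\ge 1.$$
Then $\psi$ sends torsion points to preperiodic points. If $B$ is a torus, for instance, then the strong Bogomolov property fails for $K^{\ab}$ as soon as $K$ is large enough. On $\Pp^1$ the maps with a semiabelian subsystem are, up to conjugacy, the power maps, the signed Chebyshev polynomials and the Latt\`es maps.

For the Weil height, Amoroso, Dvornicich and Zannier \cite{AD, AZ} showed that the non-zero heights in $K^{\ab}$ are bounded away from zero. Baker and Silverman \cite{BS} did the same for N\'eron--Tate heights. After partial results in \cite{DZ} and \cite{Lo}, Ferraguti and Pagano recently obtained the following theorem (cf.\ \cite[Theorem 1.2]{FP}).

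{\em Let $f\colon\Pp^1\to\Pp^1$ be of degree at least $2$ and not conjugate to a power map, a signed Chebyshev polynomial or a Latt\`es map with complex multiplication. Then $K^{\ab}$ has the strong Bogomolov property for $f$.}

Abelian points in backward orbits were studied at the same time by Ji, Song and Xie \cite{JSX}. The basic non-abelian result is the theorem of Habegger \cite{Ha}: for an elliptic curve $E/\Qq$ the non-zero Weil heights in $\Qq(E_{\tors})$ are bounded away from zero. We refer to \cite{Te} for later developments. Together these results lead to the following question.

{\em Over the torsion fields considered by Habegger, are semiabelian subsystems the only obstruction to the strong Bogomolov property, for polarized endomorphisms in every dimension?}

We show that they are.

\begin{thm}\label{main}
Let $K$ be a number field and $A/K$ an abelian variety with good supersingular reduction at infinitely many places. Let $f$ be a polarized endomorphism of a projective $K$-variety $X$. If $(X,f)$ has no semiabelian subsystem, then $K^{\ab}(A_{\tors})$ has the strong Bogomolov property for $f$.
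\end{thm}

The main step is a criterion (cf.\ Theorem \ref{crit}) which involves the decomposition group at a single place. It produces from a Zariski dense sequence of small points a semiabelian variety acting on a finite cover of $X$.

The arithmetic half of the proof combines several known ideas. The use of a central power of Frobenius at a supersingular place goes back to \cite{Ha} (see also \cite{ADZ}), and the use of Sen's theorem in height problems to Conti and Terracini \cite{CT}. From \cite{FP} we take the idea of trapping pairs of conjugate small points in an invariant subvariety of $X\times X$ by non-archimedean equidistribution. At that point \cite{FP} appeals to the classification of invariant curves in $\Pp^1\times\Pp^1$, which is special to dimension one. We replace it by Proposition \ref{tower}, which rests on Jordan-type bounds for finite groups of automorphisms.

Let us state what is not proved here. The number $\varepsilon$ is not effective. We obtain no lower bound for the non-zero heights of a map which does have a semiabelian subsystem, and we cannot dispense with supersingular places. In particular David's conjecture on the Weil height over arbitrary torsion fields (cf.\ \cite{Te}) is not addressed.

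Elkies \cite{El} proved that an elliptic curve over a number field with a real embedding has infinitely many supersingular places. Moreover $\hh(y)=d^{-n}\hh(x)$ for $y\in f^{-n}(x)$. Theorem \ref{main} therefore gives the following.

\begin{coro}\label{elliptic}
Let $E$ be an elliptic curve over a number field $K_0$ with a real embedding, let $K/K_0$ be finite and put $L=K^{\ab}(E_{\tors})$. Let $f$ be a polarized endomorphism of a projective $K$-variety $X$ without semiabelian subsystem. Then $L$ has the strong Bogomolov property for $f$. In particular $X(L)$ contains only finitely many preperiodic points, and only finitely many points of each backward orbit.
\end{coro}

This applies, for example, to every endomorphism of $\Pp^N$ which is not postcritically finite and has no periodic subvariety of dimension strictly between $0$ and $N$. Indeed $\psi$ would have to be dominant, and this would confine the critical values of all iterates to one hypersurface. In the appendix we derive the following strengthening.

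\begin{coro}\label{degree}
In the situation of Theorem \ref{main}, there is for every $D\ge 1$ an $\varepsilon>0$ such that only finitely many points of $X$ of degree at most $D$ over $K^{\ab}(A_{\tors})$ satisfy $\hh<\varepsilon$.
\end{coro}

\begin{center}{\bf Notation and Preliminaries}\end{center}

We write $k=\overline{\Qq}$. Varieties are geometrically integral, and points and subvarieties are taken over $k$ unless another field is named. Let $f$ be a polarized endomorphism of $X$. It is finite of degree $d^{\dim X}$. Each iterate has finitely many fixed points, and the periodic points are Zariski dense (cf.\ \cite{Fa}). We equip $X\times X$ with the endomorphism $f\times f$ and the height $\hh(x)+\hh(y)$. We denote its projections by $p_1,p_2$ and put $\LL_i=p_i^*\LL$.

A sequence of points of $X$ is {\em small}, if its heights tend to zero. It is {\em generic}, if each proper closed subset contains only finitely many of its terms. Both properties persist when the terms are replaced by conjugates over $K$.

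The next construction is that of \cite[Lemma 2.2]{FP}. Let $\Sigma\subset X(k)$ satisfy $f(\Sigma)\subset\Sigma$, and let $\Sigma_\varepsilon$ be the set of points of $\Sigma$ of height less than $\varepsilon$. As $X$ is noetherian, the Zariski closure of $\Sigma_\varepsilon$ is the same for all small $\varepsilon>0$. We call it $\core(\Sigma)$. It contains the preperiodic points of $\Sigma$ and almost all terms of any small sequence in $\Sigma$. Since $k$ is countable, each of its irreducible components carries a generic small sequence of points of $\Sigma$. The inclusion $f(\Sigma_{\varepsilon/d})\subset\Sigma_\varepsilon$ shows that $\core(\Sigma)$ is stable under $f$. Hence $f$ maps components of maximal dimension onto components of maximal dimension.

\section{Towers of invariant equivalence relations}

In this section everything is defined over $k$. Let $f$ be a polarized endomorphism of a normal projective variety $X$ of dimension $N\ge 1$. We call $(X,f)$ {\em symmetric}, if there are a normal projective variety $\Gamma$, a finite surjection $\pi\colon\Gamma\to X$, an endomorphism $F$ of $\Gamma$ with $\pi\circ F=f^m\circ\pi$ for some $m\ge1$, a non-trivial semiabelian variety $B$ acting faithfully on $\Gamma$, and an isogeny $\alpha$ of $B$, such that
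$$F(b\cdot P)=\alpha(b)\cdot F(P)\qquad(b\in B,\ P\in\Gamma).$$

Let $\Omega$ be an algebraic closure of $k(X)$ and $\xi\in X(\Omega)$ the tautological point. The points of $X(\Omega)$ lying over the generic point of $X$ form the orbit of $\xi$ under $\Aut(\Omega/k)$. We call them {\em generic points}. A closed subset $E\subset X\times X$ is an {\em $f$-relation}, if it satisfies the following conditions.
\begin{enumerate}
\item[(i)] Each irreducible component $Z$ of $E$ is finite and surjective over $X$ under both projections, and $\LL_1$ and $\LL_2$ are numerically equivalent on $Z$.
\item[(ii)] $E$ defines an equivalence relation on the set of generic points.
\item[(iii)] $E$ is stable under $f\times f$, and $f$ is injective on each equivalence class of generic points.
\end{enumerate}
These classes all have the same finite cardinality, which we call the {\em degree} of $E$. Our goal in this section is the following statement.

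\begin{prop}\label{tower}
If there is a chain $E_1\subset E_2\subset\cdots$ of $f$-relations of unbounded degree, then $(X,f)$ is symmetric.
\end{prop}

We begin with the Jordan-type bound. For a variety $\Gamma$ let $W(\Gamma)\subset k(\Gamma)$ be the function field of the base of the maximal rationally connected (MRC) fibration of a smooth projective model. This subfield is algebraically closed in $k(\Gamma)$ and is preserved by birational automorphisms. A dominant rational map $\Gamma'\dashrightarrow\Gamma$ carries $W(\Gamma)$ into $W(\Gamma')$, because the base is not uniruled (cf.\ \cite{GHS}).

\begin{lemm}\label{jordan}
There is a constant $c=c(N)$ with the following property. Let $\Gamma$ be a normal projective variety of dimension $N$ which has a polarized endomorphism, and let $\Delta\subset\Aut(\Gamma)$ be finite. Then both the kernel and the image of $\Delta\to\Aut(W(\Gamma))$ contain an abelian subgroup of index at most $c$ with at most $2N$ generators.
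\end{lemm}

{\em Proof.} The kernel acts faithfully on a smooth projective model of the geometric generic fibre of the MRC fibration. A finite group acting on a rationally connected variety has a subgroup with a fixed point whose index is bounded in terms of the dimension. This is \cite[Theorem 4.2]{PS}, made unconditional by \cite{Bi}. That subgroup acts faithfully on the tangent space, so the classical theorem of Jordan gives the assertion for the kernel.

By \cite[Theorems 4.18 and 4.19]{Na} the field $W(\Gamma)$ has a canonical normal projective model $Y$, the base of the special MRC fibration, to which all automorphisms of $\Gamma$ descend. Since $\Gamma$ has a polarized endomorphism, $Y$ has a finite cover, \'etale in codimension one, which is an abelian variety (cf.\ \cite[Proposition 1.6]{MZ1}). There is a minimal such cover $T\to Y$. It is Galois, and every automorphism of $Y$ lifts to it (cf.\ \cite[Lemma 2.12]{NZ}). So the image of $\Delta$ is a quotient of a finite group of automorphisms of the variety $T$. The translations in this group form an abelian subgroup with at most $2N$ generators. The quotient by the translations embeds in $\GL_{2N}(\Zz)$, hence has bounded order by Minkowski's theorem.\hfill$\Box$

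We now fix a chain as in Proposition \ref{tower} and let $E_0$ be the diagonal. Let $C_j$ be the $E_j$-class of $\xi$ and $M_j\subset\Omega$ the field generated over $k$ by the coordinates of the points of $C_j$. Put $C=\bigcup C_j$ and $M=\bigcup M_j$. The set $C$ is infinite.

An element $g\in\Aut(\Omega/k)$ with $g\xi\in C_j$ preserves $C_{j'}$ for all $j'\ge j$. The restrictions of these elements to $M$ form a group $U_j$. Here $U_0=\Gal(M/k(\xi))$, and $U_0$ has index $|C_j|$ in $U_j$. We give
$$\GG=\bigcup_j U_j$$
the topology of pointwise convergence. Then each $U_j$ is open and profinite, and $\GG$ acts faithfully and transitively on $C$.

\begin{lemm}\label{regular}
Let $k'\subset M'$ be subfields of $M$ containing $k$, with $M'$ finite over $k'(\xi)$. Let $\Gamma'$ be the normalization in $M'$ of the closure of $\xi$ in $X_{k'}$. The elements of $\GG$ which fix $k'$ pointwise and preserve $M'$ act biregularly on $\Gamma'$, through an algebraic group of finite type over $k'$.
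\end{lemm}

{\em Proof.} Let $g$ be such an element. The closure of $(\xi,g\xi)$ in $(X\times X)_{k'}$ lies in $Z_{k'}$ for a component $Z$ of some $E_j$. By (i) it is finite over the closures of $\xi$ and of $g\xi$. These three varieties thus have the same normalization in $M'$, so $g$ acts biregularly. By (i) again, $g$ preserves the numerical class of the ample bundle $\xi^*\LL$. The automorphisms which preserve this class have graphs with a common Hilbert polynomial. They therefore form a group scheme of finite type.\hfill$\Box$

Next we bring in the dynamics. Choose $\vartheta\in\Aut(\Omega/k)$ with $\vartheta\xi=f(\xi)$. By (iii), $f$ maps $C_j$ injectively into the $E_j$-class of $f(\xi)$, which is $\vartheta C_j$. Hence
\begin{equation}\label{classes}
f(C_j)=\vartheta C_j\qquad\mbox{and}\qquad\vartheta M_j\subset M_j.
\end{equation}
Let $\Gamma_j$ be the normalization of $X$ in $M_j$. Then $\vartheta$ defines a rational self-map of $\Gamma_j$ over $f$. It is a morphism, since $\Gamma_j$ is normal and finite over $X$, and it is polarized by $\xi^*\LL$. By Lemma \ref{regular} the finite image of $U_j$ in $\Aut(M_j)$ acts biregularly on $\Gamma_j$. So Lemma \ref{jordan} applies to this image and to its subgroups.

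Let $W$ be the union of the increasing sequence of fields $W(\Gamma_j)$. It is preserved by $\GG$, and it is algebraic over $W(\Gamma_j)$ for large $j$. Let $\NN$ be the closed normal subgroup of $\GG$ which fixes $W$ pointwise.

\begin{lemm}\label{structure}
\begin{enumerate}
\item[a)] Every compact subgroup of $\GG$ is topologically finitely generated.
\item[b)] $\NN$ has a closed abelian subgroup $\NN'$ of finite index.
\item[c)] $\GG$ has a closed subgroup $\GG'\supset\NN$ of finite index such that $\GG'/\NN$ is abelian.
\end{enumerate}
\end{lemm}

{\em Proof.} A compact subgroup lies in some $U_i$ and is the inverse limit of its images in $\Aut(\Gamma_j)$ for $j\ge i$. These images have a bounded number of generators by Lemma \ref{jordan}. This gives a).

For each $j$ choose a subgroup of index at most $c$ in $\NN\cap U_j$ whose commutators act trivially on $M_j$. Fix a non-principal ultrafilter on the set of indices. The elements of $\NN$ which lie in the $j$-th subgroup for almost all $j$, in the sense of the ultrafilter, form an abelian subgroup of index at most $c$. Its closure is the required $\NN'$. Part c) is proved in the same way, using the action of $U_j$ on $W(\Gamma_j)$.\hfill$\Box$

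The following lemma concentrates infinitely many symmetries on one finite level of the tower. The division into a base and a fibre is familiar from the study of finite groups of birational automorphisms (compare \cite{Gu}).

\begin{lemm}\label{level}
Some open subgroup $V$ of $U_0$ has infinite index in its normalizer in $\GG$.
\end{lemm}

{\em Proof.} Suppose first that $\NN\cap U_0$ has finite index $s$ in $\NN$. Then $\NN$ is compact, hence finitely generated. The intersection $\NN_1$ of its open subgroups of index $s$ is thus open in $\NN$, normal in $\GG$ and contained in $U_0$. Put $e=[\NN:\NN_1]$, and let $\GG''$ be the kernel of the conjugation action of $\GG'$ on $\NN/\NN_1$. It is closed and of finite index in $\GG$. In $\GG''/\NN_1$ all commutators are central of order dividing $e$, so all $e$-th powers are central.

Let $V$ be the closed subgroup generated by $\NN_1$ and the $e$-th powers of the elements of $U_0\cap\GG''$. Then $V$ is normal in $\GG''$. The profinite group $(U_0\cap\GG'')/V$ is finitely generated, nilpotent and of finite exponent, hence finite. So $V$ is open in $U_0$. It has infinite index in $\GG''$ because $C$ is infinite.

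Now suppose that $\NN\cap U_0=\Gal(M/W(\xi))$ has infinite index in $\NN$. Put $\NN_0=\NN'\cap U_0$ and $M'=M^{\NN_0}$. The field $M'$ is finite over $W(\xi)$, and the infinite abelian torsion group $\Lambda_0=\NN'/\NN_0$ acts faithfully on it. Let $\Gamma'$ be the projective model of $M'$ over $W$ given by Lemma \ref{regular}.

For large $j$ we have $M'\subset WM_j$. So $\Gamma'$ is dominated by a base change of the generic fibre of the MRC fibration of $\Gamma_j$. Thus $\Gamma'$ is geometrically integral, its smooth models are rationally connected, and every connected algebraic group acting faithfully on it is linear. The identity component $T$ of the Zariski closure of $\Lambda_0$ is therefore linear and commutative, with dense torsion. In other words, it is a torus. The group $\Lambda_1=\Lambda_0\cap T(W)$ is infinite.

Choose a subfield $W'\subset W$, finitely generated over $k$, over which $\Gamma'$, its morphism to $X$, the torus $T$ and its action are defined. Since $W'$ contains all roots of unity, the torsion points of $T$ are rational over one finite extension of $W'$. After enlarging $W'$ inside $W$ we may assume that $\Lambda_1\subset T(W')$. The function field $M''\subset M'$ of the model of $\Gamma'$ over $W'$ is then finite over $k(\xi)$, and $\Lambda_1$ acts faithfully on it. The group $V=\Gal(M/M'')$ has the required property.\hfill$\Box$

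{\em Proof of Proposition \ref{tower}.} Let $V$ be as in Lemma \ref{level}, let $\Lambda$ be the quotient of its normalizer by $V$, and let $\pi\colon\Gamma\to X$ be the normalization of $X$ in $M^V$. The infinite group $\Lambda$ acts faithfully on $\Gamma$. By Lemma \ref{regular} its Zariski closure $\overline{\Lambda}$ is an algebraic group, whose identity component $B$ has positive dimension.

The group $\Lambda$ is an increasing union of finite groups. The finite subgroups of a given algebraic group in characteristic zero have abelian subgroups of bounded index (cf.\ \cite{MZ2}). As in Lemma \ref{structure} it follows that $\Lambda$ has an abelian subgroup of finite index. Hence $B$ is commutative.

By (\ref{classes}) the map $t=\vartheta^{-1}\circ f$ is a permutation of $C$ which preserves every $C_j$. Conjugation $g\mapsto\vartheta^{-1}g\vartheta$ in $\Aut(\Omega/k)$ induces an endomorphism $\theta$ of $\GG$ with
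$$g\circ\vartheta=\vartheta\circ\theta(g)\ \mbox{ on } M,\qquad\theta(g)=tgt^{-1}\ \mbox{ on } C.$$
It is injective, maps $U_j$ to itself and is bijective on the finite image of $U_j$ in the permutation group of each $C_{j'}$, $j'\ge j$. By compactness $\theta$ is an automorphism of each $U_j$, hence of $\GG$.

Choose $j$ with $M^V\subset M_j$ and $m\ge1$ such that $t^m$ is trivial on $C_j$. Then $\theta^m(V)=V$. So $\theta^m$ induces an automorphism of $\Lambda$, and $\vartheta^m$ maps $M^V$ to itself. As before, $\vartheta^m$ defines a polarized endomorphism $F$ of $\Gamma$ over $f^m$. It satisfies $F\circ\lambda=\theta^m(\lambda)\circ F$ for $\lambda\in\Lambda$. The closed subgroup
$$\{(b,b')\in\overline{\Lambda}\times\overline{\Lambda}: F\circ b=b'\circ F\}$$
thus surjects onto both factors. Its first projection is injective because $F$ is surjective. It is therefore the graph of a surjective endomorphism of $\overline{\Lambda}$, which restricts to an isogeny $\alpha$ of $B$.

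It remains to show that the largest unipotent subgroup $B_u$ of $B$ is trivial. It is a vector group, and $\alpha(B_u)=B_u$. Let $P$ be a point with $F^n(P)=P$. Then $F^n$ acts on the orbit $B_u\cdot P$ as a surjective linear map, hence with degree one. As $F^n$ is polarized on the closure of this orbit, the orbit is a point. Since periodic points are dense and the action is faithful, $B_u$ is trivial.\hfill$\Box$

\section{Small points in admissible extensions}

Let $v$ be a finite place of a number field $K$, with residue characteristic $p$, completed valuation ring $\OO_v$, uniformizer $\pi_v$ and residue field $\kappa_v$. Fix an embedding $k\subset\Cc_v$. Let $L/K$ be a Galois extension with group $G$, and let $I\subset G_v\subset G$ be the inertia and decomposition groups defined by the embedding. We say that $L/K$ is {\em admissible at $v$}, if the following two conditions hold.
\begin{enumerate}
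\item[(A1)] $I$ is contained in a closed normal subgroup of $G$ which is a $p$-adic Lie group.
\item[(A2)] For every closed normal subgroup $H$ of $G$ containing an open subgroup of $I$, there is an element $\varphi\in G_v$ which induces a positive power of the Frobenius of $\kappa_v$ on the residue field of $L$, and whose centralizer in $G/H$ is open.
\end{enumerate}

Let $f$ be a polarized endomorphism of a projective $K$-variety $X$. Replacing $\LL$ by a power, we embed $X$ in a projective space $\Pp$ so that $\LL=\OO(1)$. Let $\XX$ be the closure of $X$ in $\Pp_{\OO_v}$. We say that $(X,f)$ has {\em separable reduction at $v$}, if $f$ extends to an endomorphism of $\XX$ with $f^*\OO(1)\cong\OO(d)$ which is \'etale at some point of the special fibre. This holds for all but finitely many $v$.

\begin{thm}\label{crit}
Let $X$ be normal of dimension $N\ge1$. Assume that $(X,f)$ has separable reduction at $v$ and that $L/K$ is admissible at $v$. If $X(L)$ contains a generic small sequence, then $(X,f)$ is symmetric.
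\end{thm}

We keep these hypotheses throughout the section. Consider the ultrametric distance
$$\delta(x,y)=\frac{\max_{i,j}|x_iy_j-x_jy_i|}{\max_i|x_i|\,\max_j|y_j|}$$
on $\Pp(\Cc_v)$. For $r<1$ the inequality $\delta(x,y)\le r$ says that $x$ and $y$ are congruent modulo the ideal $\{a:|a|\le r\}$. Let $q\ge1$ be a power of $|\kappa_v|$, let $|\pi_v|\le r<1$ and let $K'/K$ be finite. Write $\Phi_q$ for the map which raises all coordinates to the $q$-th power, and put
$$R(q,r,K')=\{(x,y)\in X(k)^2:\delta(\Phi_q(gx),gy)\le r\ \mbox{ for all } g\in\Gal(k/K')\}.$$
This set is stable under $\Gal(k/K')$. It is also stable under $f\times f$, because $\Phi_q$ commutes with $f$ on the special fibre of $\XX$. For $q=1$ it is an equivalence relation. We denote by $E(q,r,K')$ the union of the $N$-dimensional components of its core.

\begin{lemm}\label{equi}
Write $R=R(q,r,K')$ and $E=E(q,r,K')$.
\begin{enumerate}
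\item[a)] All points of $\core(R)$ lie in $R$.
\item[b)] Both projections $\core(R)\to X$ are finite.
\item[c)] $E$ is stable under $f\times f$. If one coordinate of a point of $E$ is preperiodic, so is the other.
\item[d)] Every component $Z$ of $E$ satisfies $(\LL_1^{N-a}\cdot\LL_2^a\cdot Z)=q^a(\LL_1^N\cdot Z)$ for $0\le a\le N$.
\end{enumerate}
\end{lemm}

{\em Proof.} Let $Z$ be a component of $\core(R)$, defined over a finite extension $K''/K'$. It carries a generic small sequence in $R$, so we may assume for a) that $\dim Z>0$. By Zhang's inequality \cite{Zh} the canonical height of $Z$ is zero. Yuan's theorem \cite[Theorem 3.1]{Yu} then says that the $\Gal(k/K'')$-orbits of the sequence equidistribute, on the $v$-adic Berkovich space of $Z$, towards the normalized measure $c_1(\LL_1\otimes\LL_2)^{\dim Z}$.

Let $\mathcal{Z}$ be the normalization of the closure of $Z$ in $\XX\times\XX$, over the valuation ring of the completion of $K''$. The canonical metric at $v$ is the metric of this ample model. So the limit measure has positive mass at the point attached to each irreducible component of the special fibre of $\mathcal{Z}$ (cf.\ \cite{CL}). The sections $x_i^qy_j-x_j^qy_i$ have norm at most $r$ on all the orbits, hence at these points. As $\mathcal{Z}$ is normal, they have norm at most $r$ everywhere on $Z$. Since $\core(R)$ is stable under $\Gal(k/K')$, part a) follows.

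By a), all points in a fibre of either projection have the same reduction. Such a fibre misses some hyperplane, so it is finite. This proves b). In particular $\core(R)$ has dimension at most $N$, so $E$ is stable under $f\times f$. The rest of c) follows from the finiteness of the fibres.

Finally, a) shows that the reduced special fibre of $\mathcal{Z}$ maps to the graph of $\Phi_q$, where $\LL_2\cong\LL_1^{\otimes q}$. Intersection numbers are preserved by specialization, and we obtain d).\hfill$\Box$

\begin{lemm}\label{relation}
The set $E=E(1,r,K')$ is an $f$-relation. It increases with $r$ and $K'$.
\end{lemm}

{\em Proof.} The last assertion is clear. Let $Z$ be a component of $E$. By Lemma \ref{equi} both projections $Z\to X$ are finite and surjective, so $\LL_1$ is ample on $Z$. By part d) of that lemma the difference $\mathcal{D}$ of the classes of $\LL_1$ and $\LL_2$ satisfies $\mathcal{D}\cdot\LL_1^{N-1}=0$ on $Z$, and also $\mathcal{D}^2\cdot\LL_1^{N-2}=0$ if $N\ge2$. By the Hodge index theorem $\mathcal{D}$ is numerically trivial. This gives (i).

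The set $E$ is invariant under exchanging the factors, and it contains the diagonal because preperiodic points are dense. Let $\eta,\eta',\eta''$ be generic points with $(\eta,\eta')$ and $(\eta',\eta'')$ in $E(\Omega)$, and let $Y\subset X^3$ be the closure of $(\eta,\eta',\eta'')$. It is finite and surjective over $X$, so its points $(x,y,z)$ with $x$ preperiodic are dense. For such a point, $(x,z)$ is preperiodic and lies in $R=R(1,r,K')$, by Lemma \ref{equi} a) and c). Hence the closure of $(\eta,\eta'')$ is contained in $\core(R)$. It has dimension $N$, so it lies in $E$. This gives (ii).

Suppose that (iii) fails. Then $f\circ p_1=f\circ p_2$ on a component $Z$ of $E$ other than the diagonal. The points of $X$ which reduce to the \'etale locus of $f$ are Zariski dense. So there is a point $(x,y)\in Z$ with $x\ne y$ and $x$ of this kind. But $x$ and $y$ have the same reduction and $f(x)=f(y)$, which contradicts \'etaleness.\hfill$\Box$

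It remains to show that these relations have unbounded degree. The next lemma deals with points which are deeply ramified at $v$.

\begin{lemm}\label{sen}
There is a decreasing sequence $(H_m)_{m\ge m_0}$ of closed normal subgroups of $G$ with trivial intersection, each containing an open subgroup of $I$, with the following property. For every $j\ge1$ there are $r_j$ and $K_j$ such that, for all large $m$, every $x\in X(L)$ which is fixed by $H_m$ but not by $H_{m-1}$ has $p^j$ distinct conjugates over $K$ which are equivalent under $R(1,r_j,K_j)$.
\end{lemm}

{\em Proof.} If $I$ is finite, take $H_m=1$. Assume that $I$ is infinite. We use the correspondence between uniform groups and Lie lattices (cf.\ \cite[Chapter 9]{DDMS}). The Lie group in (A1) has an open uniform subgroup $P$ which is normal in $G$. Let $\mf i\subset\log P$ be the lattice of an open uniform subgroup of $I\cap P$, and let $\mf h$ be the $\Zz_p$-span of the $G$-conjugates of $\mf i$. Then $\Qq_p\mf h$ is an ideal of $\Lie(P)$. For large $m$ we get uniform groups
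$$I_m=\exp(p^m\mf i)\subset H_m=\exp(p^m\mf h).$$
The group $H_m$ is normal in $G$. Its Frattini quotient is $p^m\mf h/p^{m+1}\mf h$, so it is topologically generated by the conjugates of $I_m$. For fixed $j$ and large $m$ there is a $G$-equivariant isomorphism $H_{m-j}/H_m\cong\mf h/p^j\mf h$. Let $K_j$ be the number field cut out by the action of $G$ on $\mf h/p^j\mf h$.

After replacing $x$ by a conjugate, we find $Y\in\mf i$ such that $\exp(p^{m-1}Y)$ moves $x$. The orbit of $x$ under $\sigma=\exp(p^{m-j}Y)\in I_{m-j}$ then has exactly $p^j$ elements.

Let $(I^u)$ be the ramification filtration in the upper numbering and $e$ the absolute ramification index of $K_v$. Sen's theorem \cite{Sen} provides a constant $c$ such that
$$I^{em+c}\subset I_m\subset I^{em-c}$$
for all large $m$. Put $u=e(m-j)-c$. Then $\sigma\in I^u$. Moreover $I^{u-1}\subset I_{m-j-c'}$ with $c'$ independent of $m$. Let $\overline{I}$ be the image of $I$ in $G/H_m$. It is finite, and $|\overline{I}^{\,u-1}|$ is bounded by a constant $c_j$ independent of $m$.

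The completion of $L^{H_m}$ is totally ramified over the fixed field of $\overline{I}$. Let $\varpi$ be one of its uniformizers, and normalize $v$ by $v(\pi_v)=1$. Passing to the lower numbering (cf.\ \cite[Chapter IV]{Se}) we find
$$v\Big(\frac{\tau\varpi}{\varpi}-1\Big)\ \ge\ \int_0^u\frac{dw}{|\overline{I}^{\,w}|}\ \ge\ \frac{1}{c_j}\qquad(\tau\in I^u).$$
Hence $\delta(y,\sigma^iy)\le r_j:=|\pi_v|^{1/c_j}$ for all $y\in X(L^{H_m})$ and all $i$. Every $g\in\Gal(k/K_j)$ commutes with $\sigma$ on $L^{H_m}$. Therefore $\delta(gx,g\sigma^ix)=\delta(gx,\sigma^igx)\le r_j$, as required.\hfill$\Box$

{\em Proof of Theorem \ref{crit}.} By Proposition \ref{tower} and Lemma \ref{relation} it is enough to show that the degrees of the $E(1,r,K')$ are unbounded. For $x$ outside a proper closed subset of $X$, the degree of $E(1,r,K')$ equals the number of points of $\core(R(1,r,K'))$ with first coordinate $x$. Let $(x_n)$ be a generic small sequence in $X(L)$, and let $m_n\ge m_0$ be minimal such that $H_{m_n}$ fixes $x_n$. After passing to a subsequence we are in one of two cases.

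{\em Case 1: $m_n\to\infty$.} Fix $j$. For large $n$, Lemma \ref{sen} gives $p^j$ conjugates of $x_n$ which are equivalent under $R(1,r_j,K_j)$. All pairs of them lie in the core of this set, since their heights tend to zero. As the sequence is generic, $E(1,r_j,K_j)$ has degree at least $p^j$.

{\em Case 2: $m_n=m$ for all $n$.} Take $\varphi$ as in (A2) for $H=H_m$, and a number field $K'$ such that $\Gal(k/K')$ centralizes $\varphi$ on $L^H$. Let $\varphi$ act on the residue field by $a\mapsto a^q$. Replacing $\varphi$ by a power, we can make $q$ as large as we wish. The field $L^H$ has finite ramification index at $v$. Let $r$ be the absolute value of a uniformizer of $L^H$. Then $(x_n,\varphi x_n)\in R(q,r,K')$ for all $n$. So the core of this set dominates $X$, and $E(q,r,K')$ has a component $Z$. By Lemma \ref{equi} d),
$$\deg(p_2|_Z)=q^N\deg(p_1|_Z)\ge q^N.$$
Let $y$ be a preperiodic point outside a suitable proper closed subset. There are at least $q^N$ points $x$ with $(x,y)\in Z$, and they are preperiodic by Lemma \ref{equi} c). By part a) of that lemma, any two of them satisfy $\delta(\Phi_q(gx),\Phi_q(gx'))\le r$ for all $g\in\Gal(k/K')$. Since $r\ge|p|$, this implies $\delta(gx,gx')\le r^{1/q}$. All these pairs $(x,x')$ thus lie in the core of $R(1,r^{1/q},K')$. Both projections of $Z$ are finite, so we can choose $y$ such that the points $x$ avoid any given proper closed subset. Hence $E(1,r^{1/q},K')$ has degree at least $q^N$.\hfill$\Box$

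\section{Proof of the main theorem}

\begin{lemm}\label{super}
Let $A/K$ be an abelian variety with good supersingular reduction at $v$. Then the extension $K^{\ab}(A_{\tors})/K$ is admissible at $v$.
\end{lemm}

{\em Proof.} The Galois group $G$ of this extension is a closed subgroup of $\Gal(K^{\ab}/K)\times G_p\times G^{(p)}$. Here $G_p$ and $G^{(p)}$ denote the Galois images on $T_p(A)$ and on $\prod_{\ell\ne p}T_\ell(A)$. The inertia group $I$ has trivial image in $G^{(p)}$. Its image $I^{\ab}$ in $\Gal(K^{\ab}/K)$ is a quotient of $\OO_v^\times$. So the group $G\cap(I^{\ab}\times G_p\times 1)$ is as required in (A1).

Let $H$ be a closed normal subgroup of $G$ containing an open subgroup $I'$ of $I$. We view $H'=H\cap(1\times G_p\times1)$ as a closed normal subgroup of $G_p$ and put $Q=G_p/H'$. The commutators of $I'$ with $G$ lie in $H'$. Hence $\Lie(Q)$ is a subquotient of the Galois module $\End(V_p(A))$ on which $I'$ acts trivially.

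Pass to a finite extension of $K_v$ over which $\Lie(Q)$ is unramified and the Frobenius endomorphism of the reduction of $A$ is multiplication by an integer. The representation $V_p(A)$ is crystalline, and the linear crystalline Frobenius acts on $D_{\mathrm{cris}}(V_p(A))$ as a scalar. It therefore acts trivially on $D_{\mathrm{cris}}(\End(V_p(A)))$, and so on $D_{\mathrm{cris}}(\Lie(Q))$. An unramified representation with trivial crystalline Frobenius is trivial. Thus $G_v$ acts on $\Lie(Q)$ through a finite group.

It follows that some positive power $\varphi$ of a Frobenius element of $G_v$ acts trivially on $\Lie(Q)$, and as a scalar on $\prod_{\ell\ne p}T_\ell(A)$. It centralizes an open subgroup of $Q$. For $g$ in the preimage of this subgroup in $G$, the commutator $[\varphi,g]$ has trivial first and third components, and its second component lies in $H'$. So it lies in $H$, which proves (A2).\hfill$\Box$

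{\em Proof of Theorem \ref{main}.} Put $L=K^{\ab}(A_{\tors})$, and suppose that $L$ does not have the strong Bogomolov property for $f$. Then $\core(X(L))$ has positive dimension. One of its components of maximal dimension, say $Y$, is periodic, and it carries a generic small sequence of points of $X(L)$. Enlarging $K$ only enlarges $L$. We may therefore assume that $Y$ is defined over $K$. After replacing $f$ by an iterate, we may also assume that $f(Y)=Y$.

The map $f$ lifts to a polarized endomorphism of the normalization $\widetilde{Y}$ of $Y$. Almost all terms of our sequence lie in the normal locus of $Y$, so $\widetilde{Y}(L)$ contains a generic small sequence. Among the infinitely many supersingular places of $A$, choose one at which $(\widetilde{Y},f)$ has separable reduction. By Lemma \ref{super} and Theorem \ref{crit}, $(\widetilde{Y},f)$ is symmetric. Let $\Gamma$, $F$, $B$ and $\alpha$ be as in the definition.

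The periodic points of $F$ are dense. So there is a point $P\in\Gamma$ with $F^n(P)=P$ for some $n\ge1$, whose stabilizer $B_P$ is different from $B$. We have $F^n(b\cdot P)=\alpha^n(b)\cdot P$. Hence $\alpha^n$ induces an isogeny of the non-trivial semiabelian variety $B/B_P$. The composite
$$B/B_P\cong B\cdot P\subset\Gamma\longrightarrow\widetilde{Y}\longrightarrow X$$
has finite fibres and intertwines this isogeny with an iterate of $f$. It is a semiabelian subsystem of $(X,f)$, contrary to our assumption.\hfill$\Box$

\appendix
\section{Points of bounded degree}

We deduce Corollary \ref{degree} by applying Theorem \ref{main} to symmetric powers. The map $f$ induces polarized endomorphisms of $X^D$ and of $\Sym^DX$. With a suitable normalization, the canonical height of a zero-cycle is the sum of the heights of its points.

\begin{lemm}\label{sym}
If $\Sym^DX$ has a semiabelian subsystem, then so does $X$.
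\end{lemm}

{\em Proof.} Let $(B,\alpha,\psi)$ be a subsystem of $\Sym^DX$. We freely replace maps by iterates, and first construct a subsystem of $X^D$. The fibre product of $B$ and $X^D$ over $\Sym^DX$ has a periodic component which dominates $B$. Let $Y$ be its normalization. It comes with a finite surjection $\rho\colon Y\to B$, a finite endomorphism $F$ with $\rho\circ F=\alpha\circ\rho$, and an equivariant morphism to $X^D$ with finite fibres. Because of the latter, there is an integer $d'\ge2$ such that $F$ has degree $(d')^{\dim Y'}$ on every subvariety $Y'\subset Y$ with $F(Y')=Y'$.

Since $\alpha$ is \'etale, the ramification divisors satisfy $R_F+F^*R_\rho=R_\rho$. So after passing to an iterate, each component $Y'$ of $R_\rho$ satisfies $F^*Y'=Y'$. Then $F$ has the same degree on $Y'$ as on $Y$, which is impossible. Thus $R_\rho=0$, and $\rho$ is \'etale by purity. Choose a periodic point of $F$ in $\rho^{-1}(0)$ as the origin. Then $Y$ is a semiabelian variety and an iterate of $F$ is an isogeny.

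We may therefore assume that $(B,\alpha,\psi)$ is a subsystem of $X^D$. The fixed points of an iterate of $\alpha$ form a finite subgroup, so all periodic points of $\alpha$ are torsion. They are dense in every periodic subvariety of $B$, because this holds for the closure of its image in $X^D$ and $\psi$ has finite fibres. By the Manin--Mumford theorem for semiabelian varieties \cite{Hi}, every periodic subvariety is thus a translate of a subgroup. Replace $B$ by one of minimal positive dimension, with a periodic point as its origin. Then $B$ is its only $\alpha$-stable closed subset of positive dimension.

Let $\psi_i\colon B\to X$ be a non-constant coordinate of $\psi$. The points which are not isolated in their fibre under $\psi_i$ form an $\alpha$-stable closed subset. If it were non-empty, it would be all of $B$. Then the fibre through $0$ would be $\alpha$-stable of positive dimension, hence equal to $B$, and $\psi_i$ would be constant. So $\psi_i$ has finite fibres and defines a subsystem of $X$.\hfill$\Box$

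{\em Proof of Corollary \ref{degree}.} Put $L=K^{\ab}(A_{\tors})$. It suffices to treat points of degree exactly $D$ over $L$. The sum of the conjugates over $L$ of such a point $x$ is an $L$-point of $\Sym^DX$ of height $D\,\hh(x)$, and it determines $x$ up to $D$ choices. By Lemma \ref{sym} the system $\Sym^DX$ has no semiabelian subsystem. The assertion now follows from Theorem \ref{main}.\hfill$\Box$

\end{document}
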